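\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Topological Classification of Compact Lie Group Actions Modeled on a Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction}

The topological classification of finite group actions rests on a simple principle. Once $2$ is inverted, the strata do not interact, and the isovariant surgery groups and structure sets are sums of contributions from single strata \cite{lm,we,cwy1}. The principle fails for groups of positive dimension. For a semifree circle action, a fixed component can be varied within its simple homotopy type if its codimension is $0$ mod $4$, but is tied to its complement if the codimension is $2$ mod $4$ \cite{cw}.

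After the smooth theory of Davis, Hsiang and Morgan \cite{dh,dhm}, the topological theory was carried beyond the circle by Cappell, Weinberger and Yan \cite{cwy2}. They found that the strata of a multiaxial $U(n)$- or $Sp(n)$-manifold interact in adjacent pairs. Their argument uses the linear order of the strata and the projective spaces that link neighboring ones. For a general representation, even of a torus, the strata form a complicated partially ordered set, the links are singular, and every chain of strata may contribute a transfer of higher order. The general results known to us, periodicity \cite{wy} and replacement \cite{cwy1}, concern doubles of complex representations.

In this paper we determine the interaction of the strata, modulo torsion, for every compact Lie group $G$. Let $V$ be an orthogonal representation of $G$, and let $\mc I$ be its set of isotropy groups. A smooth $G$-manifold $M$ is {\em modeled on $V$} if each $G_x$ belongs to $\mc I$, and $T_xM$ and $V$ are isomorphic as $G_x$-representations up to trivial summands. Examples are the spheres $S(V\oplus{\bb R}^j)$, neighborhoods of fixed components with normal representation $V$, and the multiaxial manifolds in the introduction of \cite{cwy2}. We impose a mild gap hypothesis.

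\begin{definition*}
The representation $V$ is {\em admissible} if the following hold.
\begin{enumerate}
\item $\mc I$ is closed under intersection.
\item Let $N$ be the nontrivial part of the slice representation at a point with isotropy group $K$, and let $H\subsetneq K$ belong to $\mc I$. Then either $\dim N^H\ge 3$, or $N_K(H)/H$ is a circle acting on $N^H={\bb C}$ by scalar multiplication.
\end{enumerate}
\end{definition*}

By Lemma \ref{gap}, $V$ is admissible whenever incident strata of $V/G$ differ in dimension by at least $3$. Every sufficiently large multiple of any representation is admissible. So are the $U(n)$-representations $k{\bb C}^n$ with $k\ge n$, and all torus representations with connected isotropy groups.

Let $X=M/G$. As in \cite{cwy2}, $S_G(M)=S(X)$ is the group of topological actions equipped with an isovariant simple homotopy equivalence to $M$, with homology manifolds allowed. Only the model $M$ is smooth. We always work relative to the boundary, and write $S_n(M)=S_G(M\times D^n,\rel\pa)$. By Weinberger's stratified surgery theory \cite{we}, after inverting $2$ this is the $n$-th homotopy group of the fibre of the assembly map
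\begin{equation}\label{assembly}
{\bb H}(X;{\bb L}^{BQ}({\rm loc}\,X))\to{\bb L}^{BQ}(X)
\end{equation}
for the Browder-Quinn surgery spectrum \cite{bq}. If there are strata of dimension less than $5$, we take this as the definition. We write $L^G_n(M)$ for the Browder-Quinn group of surgery problems of dimension $\dim M+n$. It has period $4$ in $n$.

Our answer is a finite chain complex. For $H\in\mc I$, let $W_H=NH/H$, let $W_H^0$ be its identity component, and let $r_H$ be its rank. For $g\in\pi_0W_H$ put
\[
A_H={\rm Spec}\,H^*(BW_H^0;{\bb C})\cong{\bb C}^{r_H},\qquad
A_H^g=\{a\in A_H\colon g\bar a=a\}.
\]
Choose a $\pi_0W_H$-invariant graded space $\mf p_H$ of polynomial generators for $H^*(BW_H^0;{\bb R})$. In these coordinates $A_H^g$ is a real vector space. Its dimension is the number of eigenvalues $\pm1$ of $g$ on $\mf p_H$.

A loop $\gamma$ in a pure stratum of $X$ of type $H$ determines an element $g\in\pi_0W_H$, and we think of $A_H^g$ as an open cell labeled by $\gamma$. The complex $\mc C(M)$ has one generator for each connected pure stratum and each conjugacy class of loops in it whose centralizer preserves the orientation. The differential counts the faces at infinity of these cells, with signs given by Euler classes. It is written down in \eqref{delta}. The complex is graded by ${\bb Z}/4$ and is covariant for open inclusions.

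Call a finite invariant open cover $U_1,\dots,U_m$ {\em good} if each nonempty intersection $U_I=\cap_{i\in I}U_i$ isovariantly deforms to a tube around one of its orbits. For example, we may use the open stars of a triangulation of $X$ compatible with the strata. Put $U_\emptyset=M$, and let
\[
\mc S(M)=\oplus_{I\subset\{1,\dots,m\}}\,\mc C(U_I)
\]
be the total complex of the augmented \v Cech complex, with the degrees in $\mc C(U_I)$ raised by $|I|-1$.

\begin{theorem}\label{main}
Suppose $G$ is a compact Lie group, $V$ is admissible, and $M$ is modeled on $V$. Suppose $M/G$ has finitely many connected pure strata, each with finite fundamental group. Then
\[
L_n^G(M)\otimes{\bb C}\cong H_n\,\mc C(M).
\]
If $M$ is compact, then for any good cover of its interior,
\[
S_n(M)\otimes{\bb C}\cong H_n\,\mc S(M).
\]
In particular, the rank of $S_G(M)$ is the dimension of $H_0\,\mc S(M)$.
\end{theorem}

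The generators of $\mc C(M)$ are the components of the multisignatures of the strata, which one expects to see. The point of the theorem is that one explicit differential accounts for all the transfers, of all orders. For finite $G$ all cells are points, the differential vanishes, and we recover the rational splitting over the strata. For a torus the theorem takes the following form.

\begin{theorem}\label{torus}
Suppose $G$ is a torus, $V$ has connected isotropy groups, and $M$ is compact and modeled on $V$. Suppose the connected pure strata of $M/G$ are simply connected. Let $C$ run over the components of the sets $M^H$, $H\in\mc I$. Then $S_*(M)\otimes{\bb C}$ is the homology of the double complex
\[
\oplus_C\,\tilde C_*(C/G;{\bb C}),
\]
in which a $j$-chain of $C/G$ has degree $j-\dim C/G$ mod $4$. The second differential is the signed sum of those inclusions $C\subset C'$ for which the isotropy group drops one dimension and the codimension is $2$ mod $4$.
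\end{theorem}

The cells fit together into a compact space $Y$ that depends only on $V$. For a torus, $Y$ is the real locus of the matroid Schubert variety of the weights \cite{ab,pxy,jl}. For multiaxial $U(n)$-actions, $Y$ is ${\bb R}P^n$. The pairing of strata found in \cite{cwy2} is thus the alternation of $0$ and $2$ in a cellular complex of real projective space.

Our main application is to the replacement problem of \cite{cw,cwy1}. It asks which manifolds simple homotopy equivalent to a fixed component occur as fixed components of homotopy equivalent actions. The Euler class of $V^H$ is a polynomial function on $A_H$, defined up to sign. Call $V$ {\em obstructed} if, for some $H\in\mc I$ and $g\in\pi_0W_H$, the space $A_H^g$ is a line on which this Euler class is a nonzero odd function.

\begin{theorem}\label{replace}
Suppose $V$ is admissible and $V^G=0$. Let $\nu$ be a $G$-vector bundle with fibre $V$ over a closed connected smooth manifold $F$ with trivial action and finite fundamental group. Consider the restriction
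\[
S_G(D(\nu),\rel\pa)\to S(F).
\]
\begin{enumerate}
\item If $V$ is not obstructed, then the image has finite index.
\item If $V$ is obstructed, then the image is finite.
\end{enumerate}
\end{theorem}

Thus, up to finite ambiguity, there is either replacement or rigidity, and the normal representation alone decides which. Structures relative to the boundary extend by the identity. So the first part applies to every smooth $G$-manifold having $F$ as a fixed component with normal bundle $\nu$, whether or not it is modeled on $V$.

\begin{corollary}\label{examples}
Suppose $V$ is admissible and $V^G=0$.
\begin{enumerate}
\item If $V$ is twice a real representation, then it is not obstructed.
\item If $G$ is a torus, then $V$ is obstructed unless it is twice a complex representation.
\item For $j\ge3$, the irreducible representation ${\rm Sym}^{2j-1}{\bb C}^2$ of $SU(2)$ is admissible, and it is obstructed exactly when $j$ is odd.
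\end{enumerate}
\end{corollary}

The second part is a converse, for tori, to the $2\rho$ theorem of \cite{cwy1}. The third part shows that the converse fails for nonabelian groups.

The proof does not assign signatures to singular orbit spaces. Instead, we regard the equivariant cohomology of the $H$-fixed set of a surgery problem as a family of Poincar\'e complexes over $A_H$, in the manner of Witten \cite{wit}. By the localization theorem, the family near infinity comes from fixed sets of larger groups. Hence there is a single family over $Y$, and our invariant is the Chern character of its signature. This may be viewed as a version for families of the localization of the signature under a circle action \cite{ah}. We borrow the signature operator of a Poincar\'e complex from \cite{hr}, the use of class functions as coefficients of the Chern character from \cite{bc}, and the conversion of corners into torus actions from \cite{dj}.

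The method does not detect torsion, and we do not treat infinite fundamental groups. In these two respects the theorems of \cite{cwy1,cwy2} remain stronger for the representations that they cover.

Section \ref{space} constructs $Y$, and Section \ref{complex} constructs $\mc C(M)$. The signature is defined in Section \ref{signature}, and Theorem \ref{main} is proved in Section \ref{classification}. The applications are in Sections \ref{tori} and \ref{fixed}.

\section{Strata of Admissible Representations}\label{space}

We first check that a gap hypothesis implies admissibility. The argument with focal points is adapted from Wilking's isotropy lemma \cite{wil}.

\begin{lemma}\label{gap}
If incident strata of $V/G$ differ in dimension by at least $3$, then $V$ is admissible.
\end{lemma}

\begin{proof}
The second condition holds because $\dim N^H$ is at least the difference of the dimensions of the two strata.

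Let $L$ be an intersection of isotropy groups. Choose $K\in\mc I$ containing $L$ with $\dim V^K$ maximal. It suffices to show that $V^L=V^K$. Put $\mf m=\mf g^L\cap{\rm Lie}(NK)^\perp$, and for $v\in V^K$ define $B_v\colon\mf m\to V^L\ominus V^K$ by $B_v\eta=\eta v$. If $G_v=K$, then by maximality every $L$-fixed vector of the slice is $K$-fixed, and so $B_v$ is an isomorphism.

Suppose $\mf m\ne0$. If $w\in V^K$ is orthogonal to the orbit of $v$, then $B_v^tB_w$ is symmetric. Hence $B_v^{-1}B_w$ has a real eigenvalue. It follows that every great circle of $S(V^K)$ orthogonal to the orbits meets a lower stratum. Let $d=\dim S(V^K)/W_K$. Modulo $W_K$, the unit tangent vectors to such circles form a set of dimension $2d-1$. Those whose circle meets a stratum of dimension $d'$ form a set of dimension at most $d'+(d-1)+1$. So some lower stratum has $d'\ge d-1$, a contradiction.
\end{proof}

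From now on $V$ is admissible and $M$ satisfies the hypotheses of the first part of Theorem \ref{main}. A subgroup $L$ fixes $x\in M$ exactly when $V^{G_x}\subset V^L$. Therefore $M^L$ depends only on the subspace $V^L$.

Let $\Pi_H$ and $\Pi_H^0$ be the fundamental groupoids of the Borel constructions of $M^H$ for $W_H$ and $W_H^0$. The points of $M^H$ with isotropy group larger than $H$ have codimension at least $2$. In codimension $2$, the meridian is an orbit of a circle in $W_H$. By general position, $\Pi_H$ is equivalent to the fundamental groupoid of the pure stratum of $X$ of type $H$. In particular both groupoids are equivalent to finite ones. We write $\pi_x^0$ for the automorphism group of $x$ in $\Pi_H^0$.

Using an invariant inner product, identify the Lie algebra of $W_H$ with $\mf w_H=\mf g^H\cap\mf h^\perp$. For $H'\subset H$ we have a decomposition into commuting subalgebras
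\begin{equation}\label{split}
\mf w_{H'}\cap{\rm Lie}(NH)=\mf w_H\oplus(\mf w_{H'}\cap\mf h).
\end{equation}
Call $\xi\in\mf w_H\otimes{\bb C}$ {\em normal} if its real and imaginary parts commute. The points of $A_H$ are the normal elements modulo $W_H^0$, and the centralizer of a normal element in $W_H^0$ is connected. We write $A(\mf u)$ for the analogous space of any compact Lie algebra $\mf u$.

\begin{definition*}
Let $\tilde Y$ be the set of pairs $y=(H,\xi)$, where $H\in\mc I$ and $\xi\in\mf w_H\otimes{\bb C}$ is normal and conjugate to $\bar\xi$ under $W_H$. Let $Y=\tilde Y/G$, and let $Y_H\subset Y$ be the part of type $H$.
\end{definition*}

The element $\xi$ is a normal operator on $V^H\otimes{\bb C}$. Give it the eigenvalue $\infty$ on the orthogonal complement. This embeds $\tilde Y$ in the compact space of normal operators on $V\otimes{\bb C}$ with spectrum in the Riemann sphere, and defines the topology. The group $\hat G=G\times\{1,c\}$ acts on $\tilde Y$, with $c$ acting by complex conjugation. It has the same orbits as $G$.

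\begin{lemma}\label{local}
The space $\tilde Y$ is compact. Each orbit has a neighborhood with a $\hat G$-equivariant retraction $q$ onto the orbit, such that the following hold whenever $q(H',\xi')=(H,\xi)$.
\begin{enumerate}
\item We have $H'\subset H$, and $\xi'=\zeta+\eta$ according to \eqref{split}. The element $\zeta$ is close to $\xi$, and $\xi'$ and $\eta$ are invertible on $(V^{H'}\ominus V^H)\otimes{\bb C}$.
\item Addition $A_H\times A(\mf w_{H'}\cap\mf h)\to A_{H'}$ is a local isomorphism at $(\zeta,\eta)$. If $gc$ fixes $(H',\xi')$ and $H'\ne H$, then $\dim A_{H'}^g>\dim A_H^g$.
\item If $q'$ is the retraction for the orbit of $(H',\xi')$, then $qq'=q$ near that orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $q$ by moving each eigenvalue to the nearby eigenvalue of the given orbit. Equivariance and the third property are then clear.

Take any sequence in $\tilde Y$. After passing to a subsequence and conjugating by a convergent sequence in $G$, it has the form $(H',\xi_k)$. Here $\xi_k\in\mf t\otimes{\bb C}$ for a fixed maximal torus $T$ of $W_{H'}$, and each weight of $T$ on $V^{H'}$ has a limit in the Riemann sphere along the sequence. The weights with finite limit are exactly those vanishing on some subtorus $S$. Let $H$ be the pointwise stabilizer of $(V^{H'})^S$. Then $H\in\mc I$ by admissibility, and $V^H=(V^{H'})^S$. Since $T$ preserves $V^H$, we may write $\xi_k=\zeta_k+\eta_k$ by \eqref{split}. Since $\mf w_H$ acts faithfully on $V^H$, the $\zeta_k$ converge to some $\xi$. Thus the sequence converges to $(H,\xi)$, and $q(H',\xi_k)=(H,\xi)$ for large $k$. The condition $cy\in Gy$ is closed. This proves compactness and the first property.

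The centralizer of $\xi'$ preserves $V^H$, so its Lie algebra $\mf z$ lies in \eqref{split}. Both sides of the addition map are therefore locally isomorphic to $A(\mf z)$. Finally, if $H'\ne H$, then $A(\mf w_{H'}\cap\mf h)^g$ contains $\eta\ne0$ and so has positive dimension.
\end{proof}

Let $o_H$ be the complexified orientation system of $M^H$. In the situation of Lemma \ref{local}, the normal spaces of $M^H$ in $M^{H'}$ are isomorphic to $V^{H'}\ominus V^H$. The isomorphism is well defined on orientations, because it commutes with the torus generated by $\eta$, which fixes no nonzero vector. Let $e$ be the value at $\xi'$ of the equivariant Euler class of $V^{H'}\ominus V^H$. It is a nonzero element of the complexified orientation line of this space. Multiplication by $e/|e|$ gives an isomorphism
\begin{equation}\label{theta}
\theta\colon o_H\to o_{H'}|M^H .
\end{equation}
Since $\xi'$ is conjugate to $\bar\xi'$ by an element normalizing $H$, the value $e$ is real or purely imaginary. So $\theta$ is locally constant in $\xi'$. Euler classes are multiplicative, and hence the maps $\theta$ are transitive.

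\section{The Cellular Complex}\label{complex}

We define a sheaf of class functions on $Y$. A {\em loop} of type $H$ is an automorphism $\gamma$ of a point $x$ in $\Pi_H$. It is represented by an element $g\in NH$ and a path in $M^H$ from $gx$ to $x$. We say that $\gamma$ lies over the class of $g$ in $\pi_0W_H$, and that it has {\em dimension} $\dim A_H^g$. We let a loop act antilinearly, through $gc$ and parallel transport. An {\em orientation} of $\gamma$ is one of the two unit vectors $\mu\in(o_H)_x$ that it fixes.

Let $y=(H,\xi)$, and let $a\in A_H$ be the class of $\xi$. Let $\mc F_y$ be the space of complex functions $\phi(\gamma,\mu)$ on the oriented loops over those $g$ with $a\in A_H^g$. We require $\phi$ to be odd in $\mu$, and invariant under conjugation by the morphisms of $\Pi_H$ whose images in $\pi_0W_H$ fix $a$.

The maps between these spaces are inductions of class functions. We describe them by Frobenius reciprocity, which makes their transitivity evident.

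Call a unitary local system on $M^H$ {\em basic} if it comes from $\Pi_H^0$. This means that the loops traced out by loops in $W_H^0$ act trivially. These loops are central, so every unitary local system has a basic part as a canonical summand. A {\em self-dual system} is a unitary local system $\mc L$ with a flat symmetric pairing $\mc L\otimes\mc L\to o_H$ whose adjoint is unitary. Each unit vector $\mu\in(o_H)_x$ then determines a real form
\[
\mc L_x^\mu=\{v\in\mc L_x\colon (v,v)=|v|^2\mu\}.
\]
Morphisms of self-dual systems are flat maps preserving the real forms.

A {\em test} at $y$ is a triple $t=(g,\mc L,u)$, where $gc$ fixes $y$, $\mc L$ is self-dual, and $u\colon g_*\bar{\mc L}\to\mc L$ is an isometry of self-dual systems. An oriented loop over $g$ acts on the basic part of $\mc L_x^\mu$, with some trace $\chi_t(\gamma,\mu)$. For $\phi\in\mc F_y$ put
\begin{equation}\label{pairing}
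\langle\phi,t\rangle=\sum_x\frac1{|\pi_x^0|}\sum_\gamma\phi(\gamma,\mu)\chi_t(\gamma,\mu).
\end{equation}
Here $x$ runs over base points of the components of $M^H$, and $\gamma$ runs over the loops at $x$ lying over $g$. The terms do not depend on $\mu$.

Each oriented loop $(\gamma,\mu)$ at $x$ has a {\em regular test} $t_{\gamma,\mu}$. Its local system has the morphisms $p$ of $\Pi_H^0$ starting at $x$ as an orthonormal basis. The pairing is diagonal with $(p,p)=p\mu$, and $u$ is given by $\gamma$. By the usual calculation of the regular character, $\langle\phi,t_{\gamma,\mu}\rangle=\phi(\gamma,\mu)$.

Now let $q(y')=y$ as in Lemma \ref{local}. By \eqref{theta}, a test $t$ at $y'$ restricts to a test $t|M^H$ at $y$. A system with no basic part restricts to another such system, because a maximal torus of $W_{H'}$ acts on $M^H$. So $\langle\phi,t|M^H\rangle$ is a linear combination of values of $\chi_t$. Hence there is a unique map $\ind\colon\mc F_y\to\mc F_{y'}$ such that
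\begin{equation}\label{ind}
\langle\ind\phi,t\rangle=\langle\phi,t|M^H\rangle .
\end{equation}
These maps are transitive. They define a sheaf $\mc F$ on $Y$ with stalks $\mc F_y$. Its sections are the equivariant families $(\phi_y)$ that satisfy $\phi_{y'}=\ind\phi_{q(y')}$ near every orbit. The same formula makes $\mc F$ covariant for inclusions of invariant open subsets of $M$.

\begin{definition*}
Let $\mc C^\rho(M)$ be the space of functions $\phi(\gamma,\mu,\epsilon)$, where $(\gamma,\mu)$ is an oriented loop of dimension $\rho$ of any type $H$, lying over some $g$, and $\epsilon$ is an orientation of $A_H^g$. The functions are odd in $\mu$ and in $\epsilon$, and are invariant under $G$ and under conjugation in $\Pi_H$. Put $\mc C(M)=\oplus_\rho\mc C^\rho(M)$.
\end{definition*}

An element $h$ centralizing $\gamma$ multiplies $\mu$ by the orientation character of $M^H$. It multiplies $\epsilon$ by $\det(h|\mf p_H)=\det(h|\mf w_H)$. The product is the orientation character $w(h)$ of the pure stratum. Thus $\mc C(M)$ has the basis described in the introduction.

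Let $\gamma'$ be a loop of type $H'$ over $g'$. Multiplication of normal elements by positive numbers divides $A_{H'}^{g'}-0$ into rays. Represent a ray by a normal element $\eta$, and represent $g'$ by $g\in NH'$ with $g\bar\eta=\eta$. As $s\to\infty$, the point $(H',s\eta)$ tends to $(H,0)$, where $V^H$ is the kernel of $\eta$ on $V^{H'}$. Call the ray a {\em face} if
\[
\dim A_H^g=\dim A_{H'}^{g'}-1 .
\]
By Lemma \ref{local} this means that $A(\mf w_{H'}\cap\mf h)^g$ is a line. There are only finitely many faces, since we may take $\eta$ in a fixed Cartan subalgebra, and then only finitely many such lines occur. For bounded $a$ and large $s$, the map $(s,a)\mapsto s\eta+a$ is an open embedding of part of ${\bb R}\times A_H^g$ in $A_{H'}^{g'}$. So an orientation $\epsilon'$ of $A_{H'}^{g'}$ induces an orientation $\epsilon_\eta$ of $A_H^g$. Define
\begin{equation}\label{delta}
(\delta\phi)(\gamma',\mu',\epsilon')=\sum_{\text{faces }\eta}\big(\ind\phi(\,\cdot\,,\,\cdot\,,\epsilon_\eta)\big)(\gamma',\mu').
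\end{equation}
In the term for $\eta$, the induction is \eqref{ind}, with $\theta$ the phase of the Euler class at $\eta$.

\begin{lemma}\label{cellular}
We have $\delta^2=0$, and $H^*(Y;\mc F)=H^*(\mc C^*(M),\delta)$ naturally for open inclusions.
\end{lemma}

\begin{proof}
Let $\mc F^\rho\subset\mc F$ consist of the functions that vanish on loops of dimension less than $\rho$. Within one stratum $Y_H$, the map $\ind$ is just restriction of functions. Between different strata it raises the filtration, by Lemma \ref{local}. So $\mc F^\rho$ is a subsheaf, and $\mc F^\rho/\mc F^{\rho+1}$ is the sum of the extensions by zero of its restrictions to the $Y_H$. On $Y_H$ it is the $\pi_0W_H$-invariant part of a sum of direct images of constant sheaves on the spaces $A_H^g\cong{\bb R}^\rho$. Its cohomology is therefore $\mc C^\rho(M)$, concentrated in degree $\rho$. Hence $H^*(Y;\mc F)$ is the cohomology of $\mc C^*(M)$ for the connecting homomorphisms.

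To compute these, represent $\phi$ by a compactly supported cocycle $\omega$ on $Y_H$. Extend it to a neighborhood by $\ind$ and the projection $(H',\zeta+\eta)\mapsto(H,\zeta)$. Then multiply by a cutoff function $\chi$ that equals $1$ near $Y_H$. The coboundary is $d\chi\cup\omega$. Consider it on a cell $A_{H'}^{g'}$ of dimension $\rho+1$. By Lemma \ref{local}, it is supported at points $\zeta+\eta$ with $\eta$ on a face. Different faces give disjoint sets, because $\eta$ is determined by the point. Each set is a product, and integration over it gives the corresponding term of \eqref{delta}.
\end{proof}

Let $d_H=\dim M^H-\dim W_H$ be the dimension of the pure stratum of type $H$. Suppose $\phi\in\mc C^\rho(M)$ is supported on loops of type $H$, and $\phi(\gamma^{-1},\mu,\epsilon)=(-1)^j\phi(\gamma,\mu,\epsilon)$. We give $\phi$ the {\em degree}
\begin{equation}\label{degree}
2j+r_H-\rho-d_H\mod 4 .
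\end{equation}

\begin{lemma}
The differential $\delta$ lowers the degree by one.
\end{lemma}

\begin{proof}
The differential commutes with inversion of loops. So it suffices to show that its component from $H$ to $H'$ vanishes unless $d_H-r_H\equiv d_{H'}-r_{H'}$ mod $4$. The map $\xi\mapsto-\xi$ permutes the faces. It multiplies $\theta$ by $(-1)^{(\dim V^{H'}-\dim V^H)/2}$. It multiplies the orientation of $A_H^g$ by $(-1)^{(\dim W_H+r_H)/2}$, because the exponent is the sum of the polynomial degrees of the generators, and nonreal eigenvalues of $g$ come in pairs. The same holds for $H'$. So the component vanishes unless the product of these three signs is $1$, which is the stated congruence.
\end{proof}

We need one example for the proof of the main theorem. For an invariant open set $U\subset M$, put
\[
M_U=(M\times{\bb C}^*)\cup(U\times{\bb C}).
\]
This $G\times S^1$-manifold is modeled on the admissible representation $V\oplus{\bb C}$, whose space is $Y\times{\bb R}P^1$. Its loops of type $H\times S^1$ are the loops of $U$. By van Kampen's theorem, its loops of type $H\times1$ are those of $M$, with cells ${\bb R}\times A_H^g$. Besides the faces of $A_H^g$, such a cell has the two ends of ${\bb R}$ as faces. They induce opposite orientations, and the Euler class of ${\bb C}$ has opposite signs on them. So their contributions add. Up to signs and a shift, we conclude that
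\begin{equation}\label{cone}
\mc C(M_U)={\rm Cone}\big(2\ind\colon\mc C(U)\to\mc C(M)\big).
\end{equation}

\section{The Signature of an Isovariant Surgery Problem}\label{signature}

We recall the cycles for $L_n^G(M)$, taking $n$ large. They are degree one normal maps $f\colon N\to N'$ of compact smooth $G$-manifolds, with a reference map $N'\to M$. Both maps are isovariant and transverse linear, $\pa f$ is an isovariant homotopy equivalence, and the orientation system of $N'$ is identified with the pullback of that of $M$. See \cite{bq,ap}. Allowing Poincar\'e targets gives the same groups, because both versions satisfy the exact sequence \eqref{orbit} below. Decorations affect only $2$-torsion and will be ignored.

Let $P$ be the $G$-space obtained by joining $N$ and $-N'$ with the mapping cylinder of $\pa f$. Its fixed sets are Poincar\'e spaces, and the orientation system of $P^H$ is pulled back from $M^H$. A differential form on $P$ means a compatible triple of forms on the three pieces. Integration satisfies Stokes' theorem, because $\pa f$ has degree one.

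By Lemma \ref{local}, the parity of $\dim P^H$ is locally constant on $Y$. In this section we work on the part of $Y$ where it is even. For $y=(H,\xi)$, let $P^y\subset P^H$ be the fixed set of the torus generated by the real and imaginary parts of $\xi$. For a unitary local system $\mc L$ on $M^H$, put
\[
\mc H_y(\mc L)=H^*(P^y;\mc L),
\]
graded by parity. This depends only on the basic part of $\mc L$, since a maximal torus of $W_H$ acts on $P^y$. In the situation of Lemma \ref{local}, $P^{(H',\xi')}=P^{(H,\zeta)}$, because the same equality holds in $V$.

We use the following standard facts \cite{alp,atb,gs}. They extend from manifolds to $P$ by the Mayer-Vietoris sequence. Let a compact connected group $Z$ act, let $\mc L$ be an equivariant flat bundle, and put $R_Z=H^*(BZ;{\bb C})$.
\begin{enumerate}
\item The Cartan complex $C_Z(P;\mc L)$ is free over $R_Z$. It is homotopy equivalent to a minimal model with underlying module $H^*(P;\mc L)\otimes R_Z$.
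\item For a homomorphism $Z'\to Z$ of connected groups, $C_Z\otimes_{R_Z}R_{Z'}\to C_{Z'}$ is a homotopy equivalence.
\item For normal $\xi$, evaluation and restriction give a quasi-isomorphism from $C_Z\otimes_{R_Z}{\bb C}_\xi$ to the forms on the fixed set $P^\xi$. Under it, integration over $P$ takes the top class of a component of $P^\xi$ to the reciprocal of the value at $\xi$ of the Euler class of its normal representation.
\end{enumerate}

Consider even functionals $\tau$ on $H^*(P^y;o_H)$ whose value on the top class of each component is a positive multiple of the value of $\int_{P^H}$. Call the resulting forms $\tau(\alpha\cup\beta)$ on $\mc H_y(\mc L)$, for self-dual $\mc L$, {\em positive}. They are nondegenerate, by Poincar\'e duality on $P^y$ and the filtration by degree. They also form a convex set. This convexity is what allows us to glue.

A {\em module} at $y$ is a linear functor $E$ from unitary local systems on $M^H$ to finite dimensional ${\bb Z}/2$-graded vector spaces, depending only on the basic part. It is required to be equivariant for the stabilizer $\hat G_y$. Elements outside $G$ act antilinearly, $H$ acts trivially, and the identity component acts by parallel transport. A module is thus the same as a semilinear representation of a finite groupoid. In particular, modules form a semisimple category and admit invariant hermitian metrics compatible with adjoints.

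If $q(y')=y$, then $E$ {\em induces} the module $\mc L\mapsto E(\mc L|M^H)$ at $y'$. Morphisms, metrics and, by \eqref{theta}, bilinear forms are induced in the same way. Induction is strictly transitive. Call an equivariant field of morphisms $f_y$ {\em flat} if $f_{y'}=\ind f_{q(y')}$ near each orbit. Call it {\em continuous} if the norm of the difference tends to zero as $y'$ approaches the orbit. We use the same words for forms.

Restrict $E$ to self-dual systems and regard its values as real vector spaces. Let $\mc A(E)$ be the complexified algebra of equivariant natural endomorphisms of this functor. It is a finite dimensional $C^*$-algebra. A test $t=(g,\mc L,u)$ gives an antilinear operator $J_t=E(u)\circ gc$ on $E(\mc L)$, which commutes with $\mc A(E)$. There is a trace $\tr\colon\mc A(E)\to\mc F_y$ such that
\[
\langle\tr a,t\rangle={\rm Tr}_{\bb R}\big(J_ta\,|\,E(\mc L)\big).
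\]
Indeed, define $\tr a$ by the regular tests. If $\mc R_x$ is the regular local system at $x$ and $\mc L$ is basic, then $E(\mc L)=\oplus_x(E(\mc R_x)\otimes\mc L_x)^{\pi_x^0}$, and averaging over $\pi_x^0$ gives \eqref{pairing}. By \eqref{ind}, the trace commutes with induction.

\begin{lemma}\label{chart}
Every orbit has a neighborhood $O$ with the following data, called a chart: modules $E_y$ induced from the orbit, a continuous differential $d$, isomorphisms $H(E_y,d)\cong\mc H_y$, and a flat nondegenerate graded symmetric chain form $b$ that induces a positive form on each $\mc H_y$. Any two of these charts are related, near each common point, by a continuous chain map inducing the identity of $\mc H$.
\end{lemma}

\begin{proof}
For the orbit of $(H,\xi)$, take $E(\mc L)=H^*(P^H;\mc L)$. By semisimplicity, the minimal model of $C_{W_H^0}(P^H;\mc L)$ may be chosen equivariantly and naturally in basic $\mc L$. At a nearby point $y'=(H',\zeta+\eta)$, evaluate its differential at $\zeta$. The homology is $\mc H_{y'}$ by localization.

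Integration over $P^H$ gives a chain form on the minimal model. At $0\in A_H$ it is the Poincar\'e pairing. Its determinant is homogeneous and therefore constant, so the form is nondegenerate everywhere. On the top class of a component of $P^{y'}$, the integrals over $P^H$ and $P^{H'}$ differ by the Euler class $e$ used in \eqref{theta}. The map $\theta$ removes its phase, and so the induced form is positive. Write the form at $\zeta$ as $b_\xi(u_\zeta\,\cdot\,,\,\cdot\,)$, with $u_\zeta$ near the identity. The change of basis $u_\zeta^{-1/2}$ makes it flat.

It remains to compare this chart, near $y'=(H',\xi')$, with a chart centered at $y'$. Let $Z$ be the centralizer of $\xi'$ in $W_{H'}^0$. We have equivariant maps
\[
C_{W_{H'}^0}(P^{H'})\otimes R_Z\to C_Z(P^H)\leftarrow C_{W_H^0}(P^H)\otimes R_Z ,
\]
where the tensor products are extensions of scalars, and on the right we take the basic part of the restricted coefficients. The second map is a homotopy equivalence. Both commute with evaluation and restriction at points near $\xi'$. This gives a chain map of minimal models, with polynomial entries, that induces the identity of $\mc H$ near $y'$. Finally, a continuous chain map that is everywhere a quasi-isomorphism has a continuous homotopy inverse, because its cone has the contraction $d^*(dd^*+d^*d)^{-1}$.
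\end{proof}

We also allow as charts any data of the same kind that are locally related to these by such chain maps.

Choose a finite cover by charts $(O_j,E^j,d^j,b^j)$ with flat metrics. Choose continuous functions $\psi_j,\chi_j$ on $Y$, compactly supported in $O_j$, such that $\sum\psi_j^2=1$ and $\chi_j=1$ near the support of $\psi_j$. Put
\[
E_y=\oplus_{O_j\ni y}E_y^j,\qquad d=\oplus\chi_jd^j,\qquad b=\oplus b^j .
\]
The module induced from $E_{q(y')}$ is a summand of $E_{y'}$. So the algebras $\mc A(E_y)$ form a sheaf $\mc A$, with a trace $\tr\colon\mc A\to\mc F$.

Consider the map $\iota=(\psi_j)\colon\mc H_y\to H(E_y,d)$. The form $\iota^*b=\sum\psi_j^2b^j$ is positive by convexity, and hence nondegenerate. So $H(E_y,d)$ is the orthogonal sum of $\iota\mc H_y$ and its complement. The form that equals $b$ on the first summand and zero on the second has $(j,k)$ block
\[
\psi_j\psi_k\;b^j(\iota^*b)^{-1}b^k .
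\]
By Lemma \ref{chart}, $b^j(\iota^*b)^{-1}b^k$ is locally induced by a continuous chain pairing of $E^j$ with $E^k$. Patch these pairings by a partition of unity, multiply by $\psi_j\psi_k$, and symmetrize. The result is a continuous chain form $B$ on $E$, such that $2B-b$ is nondegenerate on homology. The signature of $\mc H$ will be half the difference of the signatures of $2B-b$ and $-b$.

To make this precise, let $\beta$ be the real part of $2B-b$, and complexify the real vector space $E_y(\mc L)$. Then
\[
h(v,w)=i^{|v|}\beta(\bar v,w),\qquad |v|\in\{0,1\},
\]
is hermitian. We note that the passage from $\beta$ to $h$ takes graded tensor products to ordinary tensor products. Let $S$ be the self-adjoint operator of $h$, and let $S_0$ be the operator obtained in the same way from $-b$. For $d_1=e^{\pi i/4}d$ we have $Sd_1+d_1^*S=0$. Put
\[
D=d_1+d_1^*,\qquad T=D+S\in\mc A_y .
\]
As in \cite{hr}, $T$ is invertible. Indeed, the differential $\left(\begin{smallmatrix}d_1&0\\S&d_1^*\end{smallmatrix}\right)$ is acyclic, so its sum $\left(\begin{smallmatrix}D&S\\S&D\end{smallmatrix}\right)$ with its adjoint is invertible.

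The operator $S_0$ is invertible and flat on each block, and $T-S_0$ is a continuous field in $\mc A$. Embed $Y$ in a Euclidean space, and let $\Omega^*$ be the sheaf of germs along $Y$ of smooth forms. Then $\Omega^*\otimes\mc F$ is a fine resolution of $\mc F$. Using a partition of unity, approximate $T-S_0$ uniformly by a self-adjoint section of $\Omega^0\otimes\mc A$. Let $p$ and $p_0$ be the positive spectral projections of the approximation to $T$ and of $S_0$. Then $p-p_0$ is a section of $\Omega^0\otimes\mc A$. We define $\Phi(P)\in H^{\rm even}(Y;\mc F)$ to be the class of the closed form
\[
\tr(p-p_0)+\sum_{k\ge1}\frac1{k!}\Big(\frac i{2\pi}\Big)^k\tr p(dp)^{2k},
\]
in which $d$ is the exterior derivative.

\begin{proposition}\label{natural}
The class $\Phi(P)$ is independent of the choices, and is additive for disjoint unions. It is natural for open inclusions of $M$. Its restriction to a closed subset of $Y$ is given by the same construction over that subset.
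\end{proposition}

\begin{proof}
The Chern character is unchanged by homotopies of $T$ through invertible operators. It does not depend on the embedding of $Y$, since two embeddings can be compared with their product. The metrics, the functions $\chi_j$, the forms $B$ and the close approximations range over convex sets. To compare two systems of charts, take their union with the functions $(\psi_j\cos s,\psi_k'\sin s)$. A chart with $\psi_j=0$ is an orthogonal summand on which $S=S_0$. It contributes zero, as we see by scaling its differential to zero. The other statements hold because charts can be added, induced along open inclusions, and restricted.
\end{proof}

\section{Structure Sets of Actions Modeled on a Representation}\label{classification}

On the part of $Y$ where $\dim P^H$ is odd, define $\Phi(P)$ to be the class of the $G\times S^1$-cycle $P\times S^1$ over $M\times{\bb C}^*$. Here we use \eqref{cone} with $U=\emptyset$. By Lemma \ref{cellular}, we now have $\Phi(P)\in H_*\mc C(M)$.

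The orbit space of $M_U$ is $X\times(0,\infty)$, with $U/G$ attached as a boundary. So a cycle over $M_U$ is the same as a surgery problem $D$ over $M$ with a boundary $\pa D$ over $U$, on which it need not be a homotopy equivalence. The corresponding $G\times S^1$-space is
\begin{equation}\label{book}
(D\times S^1)\cup(\pa D\times D^2),
\end{equation}
and its $S^1$-fixed set is $\pa D$. By Proposition \ref{natural}, $\Phi(\pa D)$ is the restriction of a class in $H_*\mc C(M_U)$. For $U=M$ this group is zero by \eqref{cone}. Therefore $\Phi$ is a bordism invariant. Taking the component of degree $n$ gives a homomorphism
\[
\Phi_n\colon L_n^G(M)\otimes{\bb C}\to H_n\,\mc C(M).
\]

We next compute $\Phi$ on a single stratum. Let $H$ be maximal among the isotropy groups of $M$, so that $W=W_H$ acts freely on $M^H$. Let $\mc C_H$ be the quotient complex of $\mc C(M)$ given by the loops of type $H$. Its differential is zero. The image of $\Phi(P)$ in $\mc C_H$ depends only on the free $W$-space $P^H$, and is defined for any cycle on this stratum.

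\begin{lemma}\label{free}
Suppose $\dim P^H$ is even. Let $\gamma$ be a loop over $g$ of dimension $\rho$, with $w(\gamma)=1$. Let $Q$ be the cover of $P^H/W$ pulled back from the universal cover of the component of the stratum containing $\gamma$. If $\dim Q$ is even, then
\[
\Phi(P)(\gamma,\mu,\epsilon)=\pm2\,c_0^{\rho/2}\prod_k(2i\sin\vartheta_k)\cdot\sign(\gamma,Q).
\]
Here $e^{\pm i\vartheta_k}$ are the nonreal eigenvalues of $g$ on $\mf p_H$, the constant $c_0=\pm2$ is universal, and the sign depends only on the orientations.
\end{lemma}

\begin{proof}
Evaluate on the regular test of $(\gamma,\mu)$. We obtain a family of complexes over $A_H^g$, acyclic away from $0$, with an automorphism $J$ of finite order. We must integrate over $A_H^g$ the Chern character of its signature, weighted by $J$. By the proof of Proposition \ref{natural}, we may use any equivalent $J$-equivariant model, and we may deform it.

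The family is the Cartan complex of a principal $W^0$-bundle over $Q$. Choose an invariant connection. Then the Cartan complex is quasi-isomorphic, as an algebra over $R=R_{W^0}$, to
\[
\Omega^*(Q)\otimes\Lambda\mf p_H\otimes R,\qquad dx_k=\omega_k-a_k .
\]
Here the $x_k$ are odd generators forming a basis of $\mf p_H$, the $a_k\in R$ are the corresponding coordinates on $A_H$, and the $\omega_k$ are the Chern-Weil forms. An $R$-linear trace of top degree is determined up to homotopy by its value at $0$, as one sees on the minimal model. So, up to a real constant, integration is the integral over $Q$ of the coefficient of $x_1\cdots x_r$.

Replace $\omega_k$ by $s\omega_k$, with $0\le s\le1$. The complexes remain acyclic for $a\ne0$, because the $\omega_k$ are nilpotent. Homological perturbation gives finite models on $H^*(Q)\otimes\Lambda\mf p_H$, polynomial in $s$ and $a$, with nondegenerate pairings. We may therefore take $s=0$.

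Write $\mf p_H=\mf p^+\oplus\mf p^-\oplus\mf p'$, according to the eigenvalues $1$, $-1$ and the others of $g$. Then $A_H^g$ is the real dual of $\mf p^+\oplus i\mf p^-$. Since $\dim P^H$ and $\dim Q$ are even, so are $r_H$ and $\rho$. As a real complex with a form, our family is now the tensor product of
\[
K=\Lambda(\mf p^+\oplus i\mf p^-),\qquad
\Lambda\mf p',\qquad H^*(Q;{\bb R}),\qquad{\bb C}.
\]
On $K$, the differential is contraction with $-a$, and $J$ acts trivially. The other three factors are constant. On the middle two, $J$ acts by $\gamma$, with signatures $\prod(2i\sin\vartheta_k)$ and $\sign(\gamma,Q)$. On the last, the form is ${\rm Re}(zz')$ and $J$ is conjugation, with signature $2$.

On $K$, the operator $D$ is $\sum a_kc_k$, where $c_1,\dots,c_\rho$ and the operator $S_K$ of the form are anticommuting involutions. The product $S_Kc_1\cdots c_\rho$ preserves the line of each monomial. It commutes with the $c_k$, which permute these lines transitively. So it is a scalar, and $K\otimes{\bb C}$ is a sum of $2^{\rho/2}$ copies of one irreducible Clifford module. Using one chart at the origin and zero charts elsewhere, we get $T=\chi D+(2\psi^2-1)S_K$. This is Clifford multiplication by a map $S^\rho\to{\bb R}^{\rho+1}-0$ of degree $\pm1$. Hence the signature is $2^{\rho/2}$ times a Bott generator. The scalar above is multiplicative for tensor products, so the Chern number is $c_0^{\rho/2}$, where $c_0$ is its value for $\rho=2$.
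\end{proof}

We use the following calculation of Wall \cite[Chapter 13A]{wa1}, \cite{wa2}. For a finite group $\pi$ with orientation character $w$, the odd surgery groups are finite. The multisignature identifies $L_{2j}({\bb Z}\pi,w)\otimes{\bb C}$ with the space of functions $\sigma$ on $\pi$ such that
\[
\sigma(h\gamma h^{-1})=w(h)\sigma(\gamma),\qquad\sigma(\gamma^{-1})=(-1)^j\sigma(\gamma).
\]

\begin{proof}[Proof of Theorem \ref{main}]
We show that $\Phi_n$ is an isomorphism, by induction on the number of orbit types. Let $H$ be maximal, let $U=M-GM^H$, and let $L_n(H)$ be the sum of the Wall groups in dimension $n+d_H$ of the components of $M^H/W_H$. We have the exact sequence of Browder and Quinn \cite{bq,we}
\begin{equation}\label{orbit}
\cdots\to L_n^G(U)\to L_n^G(M)\to L_n(H)\xrightarrow{\pa}L_{n-1}^G(U)\to\cdots .
\end{equation}
The map $\pa$ pulls the tubular neighborhood of $GM^H$ back over a cycle, giving a disk bundle $D$, and then takes the sphere bundle $\pa D$. The manifolds $U$ and $M$ have the same pure strata of all other types. So we also have an exact sequence
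\[
0\to\mc C(U)\to\mc C(M)\to\mc C_H\to0 .
\]

By Lemma \ref{free}, applied to $P\times S^1$ in the odd case, $\Phi$ on $L_n(H)$ is the multisignature multiplied by a nonzero number for each loop. Inverting the loop multiplies this number by $(-1)^{(r_H-\rho)/2}$. By Wall's calculation and \eqref{degree}, $\Phi$ maps $L_n(H)\otimes{\bb C}$ isomorphically onto the part of $\mc C_H$ of degree $n$.

By Proposition \ref{natural}, $\Phi$ commutes with the first two maps in \eqref{orbit}. For the third, let $\sigma$ be a cycle on the stratum, with disk bundle $D$. First work on the part of $Y$ where the fixed sets of $D$ have odd dimension. By \eqref{cone}, the class of the space \eqref{book} is represented by a pair $(\alpha,\beta)\in\mc C(M)\oplus\mc C(U)$ with $\delta\alpha=\pm2\beta$. Restriction to the $S^1$-fixed set shows that $\beta$ represents $\Phi(\pa D)$. Restriction to the stratum of type $H\times1$ shows that the image of $\alpha$ in $\mc C_H$ is $\Phi(\sigma\times S^1)=\Phi(\sigma)$. So the connecting homomorphism takes $\Phi(\sigma)$ to $\pm2\Phi(\pa D)$. On the other part of $Y$, apply this argument to $\sigma\times S^1$. Lemma \ref{free} gives $\Phi(\sigma\times S^1\times S^1)=c_0\Phi(\sigma)$, and we reach the same conclusion with another nonzero constant. Such constants do not affect exactness, and the five lemma completes the induction.

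Now let $U_1,\dots,U_m$ be a good cover, and replace $M$ by its interior. The homology term of \eqref{assembly} satisfies the Mayer-Vietoris property, and the assembly map is an equivalence for a tube. So the homology term is the homotopy colimit of the spectra ${\bb L}^{BQ}(U_I/G)$ for $I\ne\emptyset$. Thus $S_n(M)$ is rationally $\pi_{n+1}$ of the total cofibre of the cube $I\mapsto{\bb L}^{BQ}(U_I/G)$. This is the bordism group of surgery problems over $M$ with $m$ faces, the $i$-th of which lies over $U_i$.

As in \eqref{book}, these are precisely the cycles over the $G\times T^m$-manifold
\[
\hat M=\{(x,z)\in M\times{\bb C}^m\colon x\in U_i\text{ whenever }z_i=0\}.
\]
Therefore $S_n(M)\otimes{\bb C}=L^{G\times T^m}_{n+1-m}(\hat M)\otimes{\bb C}$. The manifold $\hat M$ is modeled on the admissible representation $V\oplus{\bb C}^m$. Its pure strata are those of the $U_I/G$, multiplied by Euclidean spaces. For a tube with isotropy group $K$, their fundamental groups are the finite groups $\pi_0(N_K(H)/H)$. So the first part of the theorem applies to $\hat M$.

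The calculation leading to \eqref{cone}, applied to each coordinate, shows that $\mc C(\hat M)$ is the total complex of the cube $I\mapsto\mc C(U_I)$ with maps $\pm2\ind$. By \eqref{degree}, the degrees in $\mc C(U_I)$ are shifted by $|I|-m$. After rescaling the summands, this is $\mc S(M)$ shifted by $1-m$.
\end{proof}

By Proposition \ref{natural}, the isomorphisms carry restriction to the fixed set $M^G$ to the projections $\mc C(U_I)\to\mc C(U_I^G)$ onto the loops of type $G$.

\section{Torus Actions and Multiaxial Actions}\label{tori}

If $G$ is a torus, then $\xi$ is real for each point of $Y$. So $Y$ is the closure of the image of $\mf g$ in a product of real projective lines, one for each weight of $V$. This is the real matroid Schubert variety. Its cells are the spaces $\mf g/\mf h$.

\begin{proof}[Proof of Theorem \ref{torus}]
All the groups $W_H$ are connected, and all loops are trivial. So $\mc C(M)$ has one generator for each component $C$, determined by an orientation of $C/G$. The faces of $\mf g/\mf h'$ are the two ends of the lines $\mf h/\mf h'$, for $H\in\mc I$ with $H/H'$ a circle. If $C\subset C'$ has codimension $2l$, then the Euler class on this line is a nonzero multiple of $\eta^l$. The two ends induce opposite orientations, so the incidence number is $\pm(1-(-1)^l)$. For odd $l$, the sign compares the orientations of $C/G$ and $C'/G$ by means of the complex orientation of the link ${\bb C}P^{l-1}$.

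The same description applies to each $U_I$, which meets $C$ in a connected or empty set. For the cover by open stars, the part of $\mc S(M)$ belonging to $C$ is therefore the reduced simplicial chain complex of $C/G$. Rescaling by powers of $2$ gives the theorem.
\end{proof}

For example, let $T^2$ act on $V={\bb C}^3$ with weights $a$, $b$ and $a+b$. Then $\mc C(V)$ is ${\bb C}\to{\bb C}^3\to{\bb C}$. All three entries of the first map are nonzero, and the second map is zero. So the fixed set is tied to three strata at once, and the principal stratum splits off.

As a check, let $G=U(n)$ and $V=k{\bb C}^n$ with $k\ge n$. A point of $Y$ is determined by the eigenvalues of $i\xi$ on ${\bb C}^n$, with $\infty$ allowed. These are the roots of a real binary form of degree $n$, and so $Y={\bb R}P^n$. The cell with $W_H=U(r)$ consists of the monic real polynomials of degree $r$. The next cell has two faces, on which one root $s$ tends to $\pm\infty$. The Euler class is a multiple of $s^k$, and the Jacobian of adjoining the root $s$ is asymptotic to $\pm s^r$. The incidence number is therefore $\pm(1-(-1)^{k-r})$. Thus the strata for $r$ and $r+1$ are paired exactly when $k-r$ is odd, in agreement with \cite[Theorem 1.1]{cwy2}.

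\section{Replacement of Fixed Sets}\label{fixed}

\begin{proof}[Proof of Theorem \ref{replace}]
The total space of $\nu$ is modeled on $V$. The preimage of a good cover of $F$ is a good cover of it. Let $B$ be $F$ or one of the intersections, and let $U=\nu|B$. The zero section shows that $\Pi_H$ for $U$ is equivalent to the finite group $\pi_1B\times\pi_0W_H$. So Theorem \ref{main} applies. The restriction to $S(F)$ is induced by the projections ${\rm res}\colon\mc C(U)\to\mc C(B)$, and $\mc C(B)$ has zero differential.

Loops of type $G$ have dimension $0$. So consider a loop $(\gamma,g)$ of type $H$ and dimension $1$. The line $A_H^g$ is the coordinate axis of a homogeneous generator, say of degree $k$. Its two rays are represented by $\eta$ and $e^{\pi i/k}\eta$, which have the same kernel. Hence either neither face is of type $G$ or both are. The latter happens exactly when the Euler class of $V^H$ is nonzero on the line. The Euler class is then a multiple of $s^l$ in a real coordinate $s$, and \eqref{delta} gives
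\begin{equation}\label{line}
(\delta\phi)(\gamma,g)=\pm\big(1-(-1)^l\big)({\rm res}\,\phi)(\gamma).
\end{equation}

If $V$ is not obstructed, all these coefficients vanish. The loops of type $G$ then span a subcomplex of $\mc C(U)$, naturally in $B$. So ${\rm res}$ has a natural section, and the restriction of structure sets is onto after tensoring with ${\bb C}$.

If $V$ is obstructed, fix $H$ and $g$ with $l$ odd, and use one of the two rays to match the orientations. Define $\sigma\colon\mc C(U)\to\mc C(B)$ by $(\sigma\phi)(\gamma)=\phi(\gamma,g)$. This is natural in $B$, and $\sigma\delta=\pm2\,{\rm res}$ by \eqref{line}. So ${\rm res}$ is naturally null homotopic, and the restriction of structure sets is zero after tensoring with ${\bb C}$.

Since $S(F)$ is finitely generated, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
If $V$ is twice a real representation, then each Euler class is zero or, up to sign, the square of a homogeneous polynomial. It is therefore an even function on every line $A_H^g$.

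Let $G$ be a torus, and suppose some weight, taken up to sign, has odd multiplicity. Choose such a weight $\alpha$ so that all its proper multiples have even multiplicity. Then $H=\ker\alpha$ belongs to $\mc I$, and $W_H$ is a circle. The space $V^H$ is the sum of the weight spaces of the multiples of $\alpha$, and has odd complex dimension. So $V$ is obstructed.

Finally, let $V={\rm Sym}^{2j-1}{\bb C}^2$, with weights $\pm1,\pm3,\dots,\pm(2j-1)$. The only involution of $SU(2)$ fixes no nonzero vector. So the proper isotropy groups are the cyclic groups of odd order at most $2j-1$, and they are closed under intersection. Nested fixed spaces differ in dimension by at least $4$, and for $j\ge3$ the nonfree set has codimension at least $6$. Thus $V$ is admissible. For nontrivial cyclic $H$, the group $W_H^0$ is a circle and $V^H$ has even complex dimension, so there is no obstruction. For $H=1$, the line has coordinate $c_2$, and the Euler class is a nonzero multiple of $c_2^j$. This is odd exactly when $j$ is odd.
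\end{proof}

\end{document}
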